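\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\gr}{{\operatorname{gr}\nolimits}}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\HH}{\operatorname{HH}\nolimits}
\newcommand{\Ho}{\operatorname{H}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\newcommand{\Spec}{\operatorname{Spec}\nolimits}
\renewcommand{\Im}{\operatorname{Im}\nolimits}
\renewcommand{\L}{\Lambda}
\newcommand{\rrad}{\mathfrak{r}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Db}{\mathbf{D}^{\mathrm b}}
\newcommand{\Dsg}{\mathbf{D}_{\mathrm{sg}}}
\newcommand{\ev}{{\mathrm{ev}}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}

\begin{document}

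\title{Multiplicative structures beyond Koszul algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\L=kQ/I$ be a finite dimensional algebra with radical $\rrad$ and
Yoneda algebra $E(\L)$. When $\L$ is Koszul, Buchweitz, Green, Snashall
and Solberg expressed the product in the Hochschild cohomology ring
$\HH^*(\L)$ through the structure constants of $E(\L)$, and proved that
$\HH^*(\L)$ maps onto the graded centre of $E(\L)$. We show that in
characteristic $p>0$ these structure constants determine $\HH^*(\L)$ up
to Frobenius for every $\L$: if $\rrad^L=0$ and $q\geq L-1$ is a power
of $p$, then the $q$-th power of each element of the graded centre comes
from $\HH^*(\L)$. This follows from a sharp lifting theorem valid in all
characteristics. Consequently the finite generation condition (Fg) holds
in positive characteristic exactly when $E(\L)$ is finite over a
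noetherian graded centre. An algebra of dimension $8$ shows that this is
false in characteristic zero. We also obtain an analogous description of
the Hochschild cohomology of smooth dg categories.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to find out how much of the multiplication
in the Hochschild cohomology ring of an arbitrary finite dimensional
algebra can be read off from the multiplication in its Yoneda algebra.
In positive characteristic we recover the whole ring up to an explicit
power of the Frobenius map. In characteristic zero we show that the
Yoneda algebra does not even decide whether it is finitely generated
over Hochschild cohomology.

The question matters for support varieties, which are defined by the
action of Hochschild cohomology on extension groups \cite{SS}. They
behave well under a finiteness condition known as (Fg) \cite{EHSST}.
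This condition involves bimodule resolutions and is often hard to
verify, so one would like a test that uses only the simple modules.

We first fix some notation. Let $k$ be a field, let $Q$ be a finite
quiver, and write $J$ for the arrow ideal of $kQ$. Let $\L=kQ/I$ with
$I\subseteq J^2$, and put $\rrad=J/I$, $\L_0=\L/\rrad$ and
$E(\L)=\Ext^*_\L(\L_0,\L_0)$. When we call $\L$ finite dimensional, it
is understood that $\rrad$ is nilpotent. The graded centre $Z_\gr(E)$ of
a graded algebra $E$ is spanned by the homogeneous $z$ satisfying
$zy=(-1)^{|z||y|}yz$ for all homogeneous $y$. Tensoring with $\L_0$
gives a homomorphism of graded algebras
\[\varphi\colon \HH^*(\L)\to E(\L),\]
with image inside $Z_\gr(E(\L))$ by \cite{SS}. For each $\ell\geq1$ it
factors through a map
\[\varphi_\ell\colon \HH^*(\L,\L/\rrad^\ell)\to E(\L),\]
and $\varphi_\ell=\varphi$ once $\rrad^\ell=0$. A finite dimensional
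algebra $\L$ satisfies (Fg) if $\HH^*(\L)$ is noetherian and $E(\L)$ is
a finitely generated module over it.

For a Koszul algebra, Buchweitz, Green, Snashall and Solberg \cite{BGSS}
gave a closed formula for the product in $\HH^*(\L)$ in terms of the
structure constants of $E(\L)$, and proved that
$\Im\varphi=Z_\gr(E(\L))$. Erdmann and Solberg deduced that a finite
dimensional Koszul algebra satisfies (Fg) if and only if $E(\L)$ is
finite over a noetherian graded centre \cite[Theorem 1.3]{ES}. For
general algebras the image of $\varphi$ can be smaller
\cite[Example 7.6]{GSS}. The product formula has been extended using
twisting cochains and $A_\infty$-structures by Negron \cite{N},
Herscovich \cite{H}, and Briggs and G\'elinas \cite{BG}. The last of
these papers is the closest to ours. It identifies $\Im\varphi$ with the
$A_\infty$-centre of $E(\L)$, which depends on the higher products, and
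shows for $d$-Koszul algebras that this agrees with the graded centre
modulo nilpotent elements. It has been applied to characterize (Fg) for
monomial algebras \cite{DGT}, where the higher products are known, and
for higher Koszul algebras \cite{HS}, where a formality theorem is
available.

Our main result makes no assumption on the relations or the higher
products, and $\L$ need not be graded.

\begin{Theorem}
Let $\L=kQ/I$ with $I\subseteq J^2$.
\begin{enumerate}
\item[(a)] Let $\ell\geq 2$ and $N\geq 1$, and suppose that
$\binom Ni=0$ in $k$ for $1\leq i\leq \ell-2$. Then $z^N$ is in the
image of $\varphi_\ell$ for every homogeneous $z$ in $Z_\gr(E(\L))$. For
all other $k$, $\ell$ and $N$, this conclusion fails for some finite
dimensional local algebra.
\item[(b)] Suppose that $k$ has characteristic $p>0$ and that
$\rrad^L=0$. If $q\geq L-1$ is a power of $p$, then
\[\{z^q\mid z\in Z_\gr(E(\L))\}\subseteq\Im\varphi
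\subseteq Z_\gr(E(\L)).\]
The ring homomorphism $\HH^*(\L)\to Z_\gr(E(\L))$ has an inverse up to a
power of the Frobenius map.
\item[(c)] Suppose that $k$ has positive characteristic and that $\L$ is
finite dimensional. Then $\L$ satisfies \emph{(Fg)} if and only if
$Z_\gr(E(\L))$ is noetherian and $E(\L)$ is a finitely generated module
over it.
\end{enumerate}
\end{Theorem}

For Koszul algebras the case $\ell=2$, $N=1$ of (a) gives the
surjectivity theorem \cite[Theorem 4.1]{BGSS}. The least $q$ allowed in
(b) is the best possible exponent whenever $L-2$ is not a power of $p$.
For the remaining $L$ we do not know whether it can be divided by $p$.

The paper starts with the filtration of Hochschild cochains by the
powers of $\rrad$. For every algebra, the product formula of \cite{BGSS}
holds in the cohomology of the associated graded complex. Section
\ref{section:2} contains the main new argument, which expands the
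obstruction to lifting $z^N$ in binomial coefficients. In Section
\ref{section:3} we obtain the lifting statements in (a) and (b). We also
show there that, under (Fg), the even parts of $\HH^*(\L)$ and
$Z_\gr(E(\L))$ have homeomorphic spectra in every characteristic.

Part (c) is proved in Section \ref{section:4}. It implies that in
positive characteristic (Fg) is preserved by all singular equivalences
between Gorenstein algebras. In Section \ref{section:5} we prove the
analogue of (b) for the graded centre of the bounded derived category of
$\L$, and for the graded centre of any smooth dg category.

A final section is devoted to examples. They give the sharpness
assertions above, and two algebras in characteristic zero with
isomorphic Yoneda algebras of which only one satisfies (Fg).

All modules are left modules.

\section{The radical filtration and the cup product}\label{section:1}

In this section $\L=kQ/I$ with $I\subseteq J^2$, not necessarily finite
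dimensional. We describe the cup product to first order in the radical
filtration. This filtration is also studied in \cite{BG}; the facts we
need are elementary, and we prove them directly.

Identify $\L_0$ with the span of the vertices in $\L$. For a
$\L$-bimodule $M$, let $C^n(M)$ be the space of $\L_0$-bimodule maps
$\rrad^{\otimes_{\L_0}n}\to M$, with differential
\begin{multline*}
df(a_0,\ldots,a_n)=a_0f(a_1,\ldots,a_n)
+\sum_{i=1}^n(-1)^if(a_0,\ldots,a_{i-1}a_i,\ldots,a_n)\\
+(-1)^{n+1}f(a_0,\ldots,a_{n-1})a_n.
\end{multline*}
This complex comes from the normalized bar resolution relative to the
separable algebra $\L_0$, so its cohomology is $\HH^*(\L,M)$ (see
\cite{C}). The functor $C(-)$ is exact, as $\L_0\otimes_k\L_0$ is
semisimple. If the bimodule structure is given by an algebra
homomorphism $\L\to M$, then $C(M)$ is a dg algebra under the cup
product
\[(fg)(a_1,\ldots,a_{n+m})=f(a_1,\ldots,a_n)g(a_{n+1},\ldots,a_{n+m}).\]

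Let $T=\End_k(\L_0)$. For vertices $v$ and $w$, the space $vTw$ is a
simple bimodule, spanned by a matrix unit $e_{vw}$. We use the standard
identification $E(\L)=\HH^*(\L,T)$ (see \cite[Chapter IX]{CE}). Under it
the cup product is the Yoneda product, up to a sign convention which
affects none of our statements. Moreover $vE(\L)w=\HH^*(\L,vTw)$, and
$\varphi$ is induced by the action map $\L\to T$. The map $\varphi_\ell$
is the one induced by $\L/\rrad^\ell\to T$. Since $\L_0$ is the direct
summand $\bigoplus_v vTv$ of the bimodule $T$, the map $\varphi_1$
identifies $\HH^*(\L,\L_0)$ with $\bigoplus_v vE(\L)v$.

Put $C=C(\L)$ and $F^i=C(\rrad^i)$. Then $F^iF^j\subseteq F^{i+j}$ and
$C/F^\ell=C(\L/\rrad^\ell)$. We write $\gr^iC=F^i/F^{i+1}$ and
$\gr\, C=\bigoplus_i\gr^iC$, and similarly
$\gr\,\L=\bigoplus_i\rrad^i/\rrad^{i+1}$.

\begin{prop}\label{prop:gr}
There is an isomorphism of algebras
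\[\Ho^*(\gr\, C)\cong\bigoplus_{v,w}vE(\L)w\otimes_k v(\gr\,\L)w,\]
where the product on the right is
$(f\otimes\lambda)(g\otimes\lambda')=fg\otimes\lambda\lambda'$.
\end{prop}
\begin{proof}
By exactness $\gr^iC=C(\rrad^i/\rrad^{i+1})$. The bimodule
$\rrad^i/\rrad^{i+1}$ is finite dimensional and is annihilated by
$\rrad$ on both sides. Sending $\lambda=v\lambda w$ to
$e_{vw}\otimes\lambda$ therefore gives an isomorphism of bimodules
\[\rrad^i/\rrad^{i+1}\cong
\bigoplus_{v,w}vTw\otimes_k v(\rrad^i/\rrad^{i+1})w,\]
where $\L$ acts only on the factors $vTw$. These isomorphisms are
multiplicative, since $e_{vw}e_{ww'}=e_{vw'}$. Hence $\gr\, C$ is
isomorphic to $\bigoplus_{v,w}C(vTw)\otimes_k v(\gr\,\L)w$ as a dg
algebra, with the differential acting on the first factors. Now take
cohomology.
\end{proof}

To compare this with \cite{BGSS}, choose bases $\{\widehat f^n_i\}$ of
the spaces $E(\L)^n$, each element lying in some $vE(\L)w$, and write
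$\widehat f^n_i\widehat f^m_j=\sum_l c_{ij}(n+m,l,n)\widehat f^{n+m}_l$.
Then the product in $\Ho^*(\gr\, C)$ reads
\[\Bigl(\sum_i\widehat f^n_i\otimes\lambda_i\Bigr)
\Bigl(\sum_j\widehat f^m_j\otimes\lambda'_j\Bigr)
=\sum_l\widehat f^{n+m}_l\otimes
\sum_{i,j}c_{ij}(n+m,l,n)\lambda_i\lambda'_j.\]
This is the formula which, for a Koszul algebra, computes the product in
$\HH^*(\L)$ itself. We use it through the following consequence.

\begin{prop}\label{prop:central}
Let $z$ be an element of degree $n$ in $Z_\gr(E(\L))$. Then $z$ lies in
$\Ho^n(\gr^0C)$, it belongs to the graded centre of $\Ho^*(\gr\, C)$,
and it is in the image of $\Ho^n(C/F^2)$.
\end{prop}
\begin{proof}
As $z$ commutes with the vertices, it lies in
$\bigoplus_v vE(\L)v=\Ho^*(\gr^0C)$. In Proposition \ref{prop:gr} it
corresponds to $\sum_v vzv\otimes v$. Multiplying $f\otimes\lambda$ by
this element on the left and on the right gives $zf\otimes\lambda$ and
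$fz\otimes\lambda$. This proves the second claim.

Represent $z$ by a cocycle in $C^n(\L_0)$, and let $x$ in $C^n$ be its
composite with the inclusion $\L_0\subseteq\L$. The cocycle condition
says that the middle sum in the formula for $dx$ vanishes. Thus
\[dx=\tau x-(-1)^nx\tau,\]
where $\tau\colon\rrad\to\L$ is the inclusion. The cochain $\tau$ is in
$F^1$, and $d\tau$ is in $F^2$ because $d\tau(a_0,a_1)=a_0a_1$. So
$\tau$ defines a class in $\Ho^1(\gr^1C)$, and the second claim shows
that $dx$ is a coboundary in $\gr^1C$. Hence $d(x-y)$ is in $F^2$ for
some $y$ in $F^1$, which gives the last claim.
\end{proof}

\section{Powers of central elements in filtered dg algebras}
\label{section:2}

In this section $C$ is any dg algebra over $k$ with a filtration by
subcomplexes $C=F^0\supseteq F^1\supseteq\cdots$ such that
$F^iF^j\subseteq F^{i+j}$. We study how far the powers of a central
class $z$ in $\Ho^*(\gr^0C)$ can be lifted.

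There is a classical device in characteristic $p$: the differentials of
a multiplicative spectral sequence are derivations, so each passage to a
$p$-th power carries a central class one page further. It goes back to
Quillen \cite{Q}, and it is applied to finite generation of cohomology
in \cite{NWW}. Together with Proposition \ref{prop:central}, it would
give part (b) of our main theorem with the exponent $p^{L-2}$. To reach
the sharp exponent we treat all powers of $z$ at once. The tools are
the Hurwitz series of \cite{K} and the equation for the gauge action on
Maurer--Cartan elements, familiar from deformation theory \cite{GM}.

Fix an integer $n$ with $(-1)^n=1$ in $k$. Let $\widehat C^e$ be the
space of all sequences $b=(b_j)_{j\geq0}$ with $b_j$ in $C^{e+nj}$, and
define
\[(bc)_N=\sum_{i=0}^N\binom Ni b_{N-i}c_i,\qquad
(db)_j=d(b_j),\qquad (b')_j=b_{j+1}.\]
One may think of $b$ as the series $\sum_j b_jt^j/j!$ with $t$ of degree
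$-n$, although no division takes place. Because $(-1)^{e+nj}=(-1)^e$ in
$k$, the first two operations make $\bigoplus_e\widehat C^e$ a dg
algebra. The third commutes with $d$, and $(bc)'=b'c+bc'$ by Pascal's
rule.

\begin{lem}\label{lem:gauge}
Let $u$ be in $\widehat C^n$. There are unique elements $g$ in
$\widehat C^0$ and $\beta$ in $\widehat C^1$ such that
\[g_0=1,\quad g'=gu,\qquad \beta_0=0,\quad \beta'=du+\beta u-u\beta.\]
They satisfy $dg=g\beta$ and $d\beta=-\beta^2$.
\end{lem}
\begin{proof}
The equations express $g_{j+1}$ and $\beta_{j+1}$ through earlier terms,
so they have unique solutions. Put $h=dg-g\beta$. Then $h_0=0$ and
\[h'=(dg)u+g\,du-gu\beta-g(du+\beta u-u\beta)=hu,\]
so $h_j=0$ for all $j$ by induction. Applying $d$ to $dg=g\beta$ gives
$g(\beta^2+d\beta)=0$. Since $g_0=1$, left multiplication by $g$ is
injective, and so $d\beta=-\beta^2$.
\end{proof}

The next result shows that centrality allows us to choose $u$ so that
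the terms of $\beta$ move steadily down the filtration.

\begin{prop}\label{prop:binomial}
Let $x$ in $C^n$ be such that $dx$ is in $F^2$ and the class of $x$ in
$\Ho^n(\gr^0C)$ is central in $\Ho^*(\gr\, C)$. Then there are elements
$\beta_i$ in $F^{i+1}$ for $i\geq1$, and $g_N$ in $C^{nN}$ for $N\geq0$,
such that $g_N\equiv x^N$ modulo $F^1$ and
\begin{equation}\label{eq:binomial}
dg_N=\sum_{i=1}^N\binom Ni g_{N-i}\beta_i.
\end{equation}
\end{prop}
\begin{proof}
For any $u$ in $\widehat C^n$, the element $\beta$ of Lemma
\ref{lem:gauge} satisfies
\begin{align}
\beta_{j+1}&=du_j+\sum_{i=1}^j\binom ji
(\beta_iu_{j-i}-u_{j-i}\beta_i),\label{eq:rec}\\
d\beta_j&=-\sum_{i=1}^{j-1}\binom ji\beta_{j-i}\beta_i.\label{eq:mc}
\end{align}
By \eqref{eq:rec}, the terms $\beta_1,\ldots,\beta_j$ depend only on
$u_0,\ldots,u_{j-1}$. We take $u_0=x$, and choose $u_j$ for $j\geq1$
inductively so that $u_j$ and $\beta_j$ are in $F^{j+1}$.

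To begin with, $\beta_1=dx$ is in $F^2$. Let $j\geq 1$, and suppose that
$u_i$ is in $F^{i+1}$ for $1\leq i<j$ and that $\beta_i$ is in $F^{i+1}$
for $1\leq i\leq j$. Equation \eqref{eq:mc} holds however the later
terms of $u$ are chosen, and it shows that $d\beta_j$ is in $F^{j+2}$.
So $\beta_j$ is a cocycle in $\gr^{j+1}C$. Its class commutes with that
of $x$. Hence we can choose $u_j$ in $F^{j+1}$, of degree $n+nj$, with
\[du_j+\beta_jx-x\beta_j\in F^{j+2}.\]
The other terms in \eqref{eq:rec} have $1\leq i<j$, and they lie in
$F^{(i+1)+(j-i+1)}=F^{j+2}$. Therefore $\beta_{j+1}$ is in $F^{j+2}$,
and the induction continues.

Let $g$ be associated with the resulting $u$. Since $u_j$ is in $F^1$
for $j\geq1$, the equation $g'=gu$ gives $g_{N+1}\equiv g_Nx$ modulo
$F^1$. Thus $g_N\equiv x^N$. Finally, \eqref{eq:binomial} is the $N$-th
term of the equation $dg=g\beta$.
\end{proof}

We now drop the restriction on the degree $n$.

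\begin{thm}\label{thm:filtered}
Let $z$ in $\Ho^n(\gr^0C)$ belong to the graded centre of
$\Ho^*(\gr\, C)$ and to the image of $\Ho^n(C/F^2)$. Let $\ell\geq2$ and
$N\geq1$, and suppose that $\binom Ni=0$ in $k$ for
$1\leq i\leq\ell-2$. Then $z^N$ is in the image of
$\Ho^{nN}(C/F^\ell)$.
\end{thm}
\begin{proof}
Suppose first that $(-1)^n\neq1$ in $k$. Then $z^2=0$, which settles the
case $N\geq2$. If $N=1$, the hypothesis forces $\ell=2$, and there is
nothing to prove.

Otherwise, represent $z$ by an element $x$ with $dx$ in $F^2$, and apply
Proposition \ref{prop:binomial}. In \eqref{eq:binomial} the terms with
$i\leq\ell-2$ vanish, and those with $i\geq\ell-1$ lie in $F^\ell$. So
$g_N$ is a cocycle modulo $F^\ell$, and it lifts $z^N$.
\end{proof}

\section{The Hochschild cohomology ring up to Frobenius}
\label{section:3}

In this section we return to $\L=kQ/I$ and to the filtered dg algebra
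$C=C(\L)$. Proposition \ref{prop:central} verifies the hypotheses of
Theorem \ref{thm:filtered}, so we obtain the following.

\begin{thm}\label{thm:lifting}
Let $\L=kQ/I$ with $I\subseteq J^2$. Let $\ell\geq2$ and $N\geq1$, and
suppose that $\binom Ni=0$ in $k$ for $1\leq i\leq\ell-2$. Then $z^N$ is
in $\Im\varphi_\ell$ for every homogeneous $z$ in $Z_\gr(E(\L))$.\qed
\end{thm}

The condition on $N$ is shown to be necessary in Example
\ref{ex:sharp}. To recover \cite[Theorem 4.1]{BGSS}, let $\L$ be Koszul
and let $z$ have degree $n$. The $i$-th term of the minimal graded
bimodule resolution of $\L$ is finitely generated in internal degree
$i$. So $z$ has internal degree $-n$, and by the theorem it comes from a
class of this internal degree in $\HH^n(\L,\L/\rrad^2)$. That class
lifts to $\HH^n(\L)$: since $\rrad^2$ is zero in degree $1$, the group
$\HH^{n+1}(\L,\rrad^2)$ is zero in internal degree $-n$.

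Next we take $\L$ finite dimensional. Note that $y\mapsto y^p$ is a ring
endomorphism of any graded commutative ring of characteristic $p$. For
$p=2$ the ring is commutative. For odd $p$ the even part is central and
every element of the odd part has square zero, from which the claim
follows.

\begin{thm}\label{thm:frobenius}
Let $k$ have characteristic $p>0$, let $\L=kQ/I$ satisfy $\rrad^L=0$,
and let $q$ be a power of $p$.
\begin{enumerate}
\item[(a)] If $q\geq L-1$, then $z^q$ is in $\Im\varphi$ for every $z$
in $Z_\gr(E(\L))$.
\item[(b)] If $q\geq L$, then there is a ring homomorphism
$\psi\colon Z_\gr(E(\L))\to\HH^*(\L)$ such that
$\varphi\psi(z)=z^{q^2}$ and $\psi\varphi(\eta)=\eta^{q^2}$ for all $z$
and $\eta$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) As taking $q$-th powers is additive, we may assume that $z$ is
homogeneous. We have $\binom qi=0$ in $k$ for $1\leq i\leq q-1$, so
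$z^q$ is in $\Im\varphi_{q+1}$ by Theorem \ref{thm:lifting}. Since
$\rrad^{q+1}=0$, this is $\Im\varphi$.

(b) The kernel of $\varphi$ is the image of $\Ho^*(F^1)$, and $F^L=0$.
Hence $(\Ker\varphi)^L=0$, in any characteristic (compare \cite{SS}).
Given $z$, choose $\theta$ with $\varphi(\theta)=z^q$ and put
$\psi(z)=\theta^q$. For another choice $\theta_1$ we have
$\theta^q-\theta_1^q=(\theta-\theta_1)^q=0$, so $\psi$ is well defined.
For a sum or a product of two elements we may use the sum or the product
of their chosen lifts. Thus $\psi$ is a ring homomorphism. The first
identity is clear, and the second follows by taking $\theta=\eta^q$.
\end{proof}

In particular, $\Im\psi$ is a subring of $\HH^*(\L)$ which contains all
$q^2$-th powers, and products in it are computed by the structure
constants of $E(\L)$.

The theorem extends to every finite dimensional algebra whose semisimple
quotient is separable, for instance to all finite dimensional algebras
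over a perfect field of characteristic $p$. Indeed, for such an algebra
the radical, the graded centre of the Yoneda algebra and the image of
$\varphi$ commute with extension of scalars to an algebraic closure.
There the algebra is Morita equivalent to one of the form $kQ/I$, of the
same Loewy length.

In characteristic zero it can happen that no power of a central element
lifts (Example \ref{ex:zero}). The next result shows that, on the level
of spectra, failure of integrality is the only difficulty. We write
$(-)^\ev$ for the part of even degree.

\begin{thm}\label{thm:spectra}
Let $\L=kQ/I$ be finite dimensional over any field. If
$Z_\gr(E(\L))^\ev$ is integral over the image of $\HH^\ev(\L)$, then
$\varphi$ induces a homeomorphism
\[\Spec Z_\gr(E(\L))^\ev\to\Spec\HH^\ev(\L).\]
The hypothesis holds if $k$ has positive characteristic, and also if
$\L$ satisfies \emph{(Fg)}.
\end{thm}
\begin{proof}
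Put $Z=Z_\gr(E(\L))^\ev$ and $H=\varphi(\HH^\ev(\L))$. The kernel of
$\varphi$ is nilpotent, and integral extensions induce closed maps of
spectra. So it is enough to show that exactly one prime of $Z$ lies over
a given prime $\mathfrak p$ of $H$.

Let $\rrad^L=0$ and $Z_\ell=Z\cap\Im\varphi_\ell$, so that $Z_1=Z$ and
$Z_L=H$. Let $(\mathcal E_\ell,d_\ell)$ be the multiplicative spectral
sequence of $C$, with $\mathcal E_1=\Ho^*(\gr\, C)$. The part of
$\mathcal E_\ell$ in filtration degree zero is $\Im\varphi_\ell$. By
Proposition \ref{prop:central}, the ring $Z_\ell$ is central in
$\mathcal E_1$, and hence in its subquotient $\mathcal E_\ell$. Thus
$d_\ell$ restricts to an $H$-linear derivation from $Z_\ell$ to the
$Z_\ell$-module $\mathcal E_\ell$, with kernel $Z_{\ell+1}$.

Let $H'$ be the henselization of $H_{\mathfrak p}$, and put
$Z'_\ell=Z_\ell\otimes_HH'$. Since $H'$ is flat over $H$, the ring
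$Z'_{\ell+1}$ is the kernel of a derivation $D$ defined on $Z'_\ell$. An
idempotent $e$ satisfies $(1-2e)D(e)=0$ and $(1-2e)^2=1$, so $D(e)=0$.
It follows that every idempotent of $Z'_1$ lies in the local ring
$Z'_L=H'$, and is therefore $0$ or $1$.

By integrality $Z'_1$ is a directed union of finite $H'$-algebras. As
$H'$ is henselian, each of these is a product of local rings, and so is
local. Hence $Z'_1$ is local. The primes of $Z$ over $\mathfrak p$
correspond to the primes of $Z'_1$ over the maximal ideal of $H'$, that
is, to the maximal ideals of $Z'_1$. There is exactly one.

In positive characteristic the hypothesis follows from Theorem
\ref{thm:frobenius}. Under (Fg) the ring $\HH^*(\L)$ is finite over its
even part. Then $E(\L)$ is a faithful $Z$-module which is finitely
generated over $H$, so $Z$ is integral over $H$.
\end{proof}

\section{The finite generation condition}\label{section:4}

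In this section we remove the Koszul hypothesis from the criterion of
Erdmann and Solberg in positive characteristic. Once Theorem
\ref{thm:frobenius} is available, the argument follows
\cite[Theorem 1.3]{ES} and \cite{EHSST}.

\begin{thm}\label{thm:fg}
Let $\L=kQ/I$ be finite dimensional over a field of characteristic
$p>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\L$ satisfies \emph{(Fg)}.
\item[(ii)] $Z_\gr(E(\L))$ is noetherian, and $E(\L)$ is a finitely
generated module over it.
\item[(iii)] $E(\L)$ is a finitely generated module over a subalgebra of
$Z_\gr(E(\L))$ generated by finitely many homogeneous elements.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (i). Then $E(\L)$ is a noetherian module over $\Im\varphi$, and
so is its submodule $Z_\gr(E(\L))$. This gives (ii). Next, a noetherian,
non-negatively graded, graded commutative algebra with finite
dimensional degree zero part is finitely generated. So (ii) implies
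(iii).

Assume (iii), with homogeneous generators $z_1,\ldots,z_s$. By Theorem
\ref{thm:frobenius} there are a power $q$ of $p$ and homogeneous
elements $\eta_i$ of even degree with $\varphi(\eta_i)=z_i^{2q}$. They
generate a commutative noetherian graded subalgebra $H$ of $\HH^*(\L)$,
over which $E(\L)$ is finitely generated. Then so are the direct
summands $\HH^*(\L,vTw)$ of $E(\L)$. Every simple bimodule is isomorphic
to some $vTw$. By the long exact sequences and induction on the length,
$\HH^*(\L,M)$ is a finitely generated $H$-module for every finite
dimensional bimodule $M$. Taking $M=\L$ shows that $\HH^*(\L)$ is
noetherian, so (i) holds.
\end{proof}

Thus in positive characteristic (Fg) depends only on the graded algebra
$E(\L)$. This lets us transport it along functors which need not be
given by bimodules. Let $\Db(\L)$ be the bounded derived category of
finitely generated modules, and let $\Dsg(\L)$ be its quotient by the
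perfect complexes. Skarts\ae terhagen \cite{Sk} proved that singular
equivalences of Morita type with level between Gorenstein algebras
preserve (Fg). In positive characteristic any equivalence will do.

We use two facts from \cite{Bu}. Every object of $\Dsg(\L)$ is
isomorphic to a shift of a module. If $\L$ is Gorenstein, of injective
dimension at most $r$ on both sides, then the natural map
$\Ext^n_\L(M,M')\to\Hom_{\Dsg(\L)}(M,M'[n])$ is bijective for all
finitely generated modules $M$, $M'$ and all $n>r$.

\begin{cor}\label{cor:singular}
Let $\L$ and $\Gamma$ be finite dimensional Gorenstein algebras, given
by quivers with relations over a field $k$ of positive characteristic.
Suppose that there is a $k$-linear triangle equivalence
$\Dsg(\L)\simeq\Dsg(\Gamma)$. Then $\L$ satisfies \emph{(Fg)} if and
only if $\Gamma$ does.
\end{cor}
\begin{proof}
Suppose that $\L$ satisfies (Fg), and let $H$ be as in the previous
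proof. Let $r$ bound the injective dimensions of both algebras. The
algebra $H$ acts centrally on $\Db(\L)$, hence on $\Dsg(\L)$, and hence
on $\Dsg(\Gamma)$. This gives a homomorphism of graded algebras from $H$
to the centre of
\[\widehat E=\bigoplus_n\Hom_{\Dsg(\Gamma)}(\Gamma_0,\Gamma_0[n]).\]
The object $\Gamma_0$ corresponds to a shift of some $\L$-module $M$, so
$\widehat E^{>r}\cong\Ext^{>r}_\L(M,M)$ as $H$-modules. This module is
finitely generated, being a submodule of $\HH^*(\L,\End_k(M))$.

Let $H'=k\oplus H^{>r}$. It has finite codimension in $H$. So $H$ is a
finite $H'$-module, and $H'$ is a finitely generated algebra by the
Artin--Tate lemma. The algebra homomorphism $E(\Gamma)\to\widehat E$ is
bijective in degrees greater than $r$. Therefore $H'\to\widehat E$ lifts
to a homomorphism of graded algebras $H'\to E(\Gamma)$. Its image is
central, since a commutator with a homogeneous element of $H^{>r}$ has
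degree greater than $r$ and vanishes in $\widehat E$. Finally,
$E(\Gamma)^{>r}$ is finitely generated over $H'$ and has finite
codimension in $E(\Gamma)$. So $\Gamma$ satisfies condition (iii) of
Theorem \ref{thm:fg}.
\end{proof}

\section{Graded centres of derived categories}\label{section:5}

In this section $k$ has characteristic $p>0$, and we compare Hochschild
cohomology with the graded centre of a whole category. The graded centre
$Z_\gr(\Db(\L))$ consists in degree $n$ of the natural transformations
from the identity to the shift $[n]$ which commute with $[1]$ up to the
sign $(-1)^n$. It is a graded commutative ring, and $\varphi$ is the
composite of the characteristic homomorphism
$\chi\colon\HH^*(\L)\to Z_\gr(\Db(\L))$ with evaluation at $\L_0$. For
blocks of group algebras, Linckelmann \cite{L} showed that a quotient of
this graded centre by a nilpotent ideal is noetherian over block
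cohomology. The nilpotence argument below is the standard one (see
\cite{L,R}).

\begin{prop}\label{prop:derived}
Let $\L=kQ/I$ satisfy $\rrad^L=0$, and let $q\geq L$ be a power of $p$.
Then $(\Ker\chi)^L=0$, and $t^{q^2}$ is in $\Im\chi$ for every $t$ in
$Z_\gr(\Db(\L))$.
\end{prop}
\begin{proof}
The first claim holds because $\Ker\chi\subseteq\Ker\varphi$. Let
$\mathfrak n$ be the kernel of evaluation at $\L_0$. Consider a triangle
$X'\to X\to X''\to X'[1]$, and homogeneous central elements $t'$ and
$t''$ vanishing on $X'$ and $X''$, respectively. Then $t'_X$ factors
through $X''$, so $t''t'$ vanishes on $X$ by naturality. Now a complex
$X$ is filtered by the subcomplexes $\rrad^iX$. Each of the $L$
subquotients is a complex of semisimple modules, and so is isomorphic in
$\Db(\L)$ to a sum of shifts of simple modules. Hence $\mathfrak n^L=0$.

By Theorem \ref{thm:frobenius} there is an $\eta$ with $t^q-\chi(\eta)$
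in $\mathfrak n$. Taking $q$-th powers gives $t^{q^2}=\chi(\eta^q)$.
\end{proof}

Theorem \ref{thm:filtered} also applies when there is no radical. Let
$\A$ be a small dg category over $k$. The graded centre
$Z_\gr(\Ho^*\A)$ consists in degree $n$ of the families of elements
$z_X$ in $\Ho^n\A(X,X)$ which commute, in the graded sense, with all
morphisms of $\Ho^*\A$. There is again a characteristic homomorphism
$\chi\colon\HH^*(\A)\to Z_\gr(\Ho^*\A)$. Neumann and Szymik \cite{NS}
describe it as an edge map of a spectral sequence, and we use the
corresponding filtration.

Call an $\A$-bimodule \emph{free} if it is a direct sum of shifts of
representable bimodules. We say that a bimodule has \emph{level at most
$h$} if, in the derived category of bimodules, it is a direct summand of
one with a filtration of length $h$ whose subquotients are free. If $\A$
is smooth, that is, if the diagonal bimodule is perfect, then the
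diagonal has finite level. A morphism is a \emph{ghost} if it is zero on
cohomology. The ghost lemma states that a composite of $h$ ghosts
starting at an object of level at most $h$ is zero (see
\cite[Lemma 4.11]{R}).

\begin{thm}\label{thm:smooth}
Let $\A$ be a small dg category over a field of characteristic $p>0$
whose diagonal bimodule has level at most $h$, where $h\geq1$. Let
$q\geq h$ be a power of $p$. Then $(\Ker\chi)^h=0$, and $z^q$ is in
$\Im\chi$ for every $z$ in $Z_\gr(\Ho^*\A)$.
\end{thm}
\begin{proof}
Let $\mathbb B$ be the bar resolution of $\A$. Let $\mathbb B_{<s}$ be
the subbimodule spanned by the tensors with fewer than $s$ inner
factors, and put $W_s=\mathbb B/\mathbb B_{<s}$. The Hochschild complex
$C=\Hom_{\A^e}(\mathbb B,\A)$ is a dg algebra under the cup product. It
is filtered multiplicatively by $F^s=\Hom_{\A^e}(W_s,\A)$, and $\chi$ is
induced by $C\to\gr^0C$. Each $W_s$ is semifree, so $\Ho^n(F^s)$ is the
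space of morphisms $W_s\to\A[n]$ in the derived category of bimodules.

The usual $k$-linear contraction of the augmented bar resolution inserts
an identity morphism, and so sends $\mathbb B_{<s}$ into
$\mathbb B_{<s+1}$. It induces a $k$-linear null-homotopy of the
projection $W_s\to W_{s+1}$, which is therefore a ghost. By the ghost
lemma $W_0\to W_h$ is zero in the derived category. The triangle
$\mathbb B_{<1}\to W_0\to W_1\to\mathbb B_{<1}[1]$ then shows that
$W_1\to W_h$ factors through the free bimodule $\mathbb B_{<1}[1]$.
Composing with one more ghost, we see that $W_1\to W_{h+1}$ is zero.
Thus both maps
\begin{equation}\label{eq:ghost}
\Ho^*(F^h)\to\Ho^*(C)\quad\text{and}\quad
\Ho^*(F^{h+1})\to\Ho^*(F^1)
\end{equation}
vanish. As $\Ker\chi$ is the image of $\Ho^*(F^1)$, the vanishing of the
first gives $(\Ker\chi)^h=0$.

By the K\"unneth formula, $\Ho^*(\gr^sC)$ is the space of Hochschild
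$s$-cochains of the graded category $\Ho^*\A$. The product is the cup
product, and the connecting map $\Ho^*(\gr^0C)\to\Ho^*(\gr^1C)$ sends
$z$, up to sign, to the graded commutator with $z$. Let $z$ be a
homogeneous element of $Z_\gr(\Ho^*\A)$. Then it comes from
$\Ho^*(C/F^2)$. It also lies in the graded centre of $\Ho^*(\gr\, C)$,
since its two cup products with a cochain are obtained, with the usual
signs, by composing the values of that cochain with $z$ on either side.

By Theorem \ref{thm:filtered} with $N=q$ and $\ell=q+1$, the class $z^q$
is represented by an element $g$ of $C$ with $dg$ in
$F^{q+1}\subseteq F^{h+1}$. As the second map in \eqref{eq:ghost}
vanishes, $dg=dy$ for some $y$ in $F^1$. Then $g-y$ is a cocycle whose
class is sent to $z^q$. Inhomogeneous elements are covered by additivity
of $q$-th powers.
\end{proof}

\section{Examples}

All our examples come from one family of local algebras. It is a variant
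of the family in \cite{BGMS}, with the scalar parameter replaced by a
unipotent element.

\begin{example}\label{ex:family}
Let $k$ be any field and let $m\geq2$. Put $R=k[a]/(a^m)$ and $c=1+a$,
and define
\[\L=\L(m)=R\langle x,y\rangle/(x^2,\ y^2,\ yx+cxy),\]
where $R$ is central. This algebra is free over $R$ on $1$, $x$, $y$ and
$xy$. The ideal $\rrad^j$ is spanned by the basis elements $a^ix^ey^f$
with $i+e+f\geq j$. So $\rrad^{m+2}=0$ and $\gr\,\L=R\otimes_k\Sigma$,
where $\Sigma$ is the exterior algebra on $x$ and $y$.

We first find the Yoneda algebra. Let $X$ and $Y$ in $E(\L)^1$ be dual
to the arrows $x$ and $y$. We claim that
\begin{equation}\label{eq:yoneda}
E(\L)\cong E(R)\otimes_k k[X,Y]\cong E(\gr\,\L),
\end{equation}
where the tensor product is that of graded algebras. The second
isomorphism is the K\"unneth formula. For the first, map $E(R)$ to
$E(\L)$ by inflation along $\L\to\L/(x,y)=R$. Inflation from the
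quotients
\[\L/(y)=R\otimes_kk[x]/(x^2),\qquad \L/(x)=R\otimes_kk[y]/(y^2),
\qquad \L/(a)=\Sigma\]
shows that $X$ and $Y$ commute with the image of $E(R)$ in the graded
sense, and that $XY=YX$. So we have an algebra homomorphism
$E(R)\otimes_kk[X,Y]\to E(\L)$.

The radical filtration on the tensor powers of $\rrad$ induces a
filtration of the complex $C(k)$, finite in each degree. The associated
graded complex is the one computing $E(\gr\,\L)$. Consider the cocycles
$fX^iY^j$, where $f$ is inflated from a set of cocycles, homogeneous in
$a$, representing a basis of $E(R)$. Their leading terms represent a
basis of $E(\gr\,\L)$. Hence the spectral sequence of the filtration
degenerates, and these cocycles represent a basis of $E(\L)$. This
proves \eqref{eq:yoneda}. In particular $X^2$ lies in $Z_\gr(E(\L))$,
and so does $X$ in characteristic two.

Next we find an obstruction to lifting. Restriction to the subalgebra
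$k[x]/(x^2)$ gives a surjective algebra homomorphism
$\pi\colon E(\L)\to k[X]$. It sends the class of an $n$-cocycle $f$ to
$f(x,\ldots,x)X^n$. We claim that, for $n\geq1$ and $\ell\geq2$,
\begin{equation}\label{eq:obstruction}
\text{if $\pi\varphi_\ell$ is non-zero in degree $n$, then }
(-c)^n\equiv1\pmod{a^{\ell-1}R}.
\end{equation}

Let $\eta$ be a cocycle in $C^n(\L/\rrad^\ell)$ such that
$\rho=\eta(x,\ldots,x)$ is a unit. Grade $\L=B\oplus Bx$ by the degree
in $x$, where $B$ is the commutative algebra $R[y]/(y^2)$. The powers of
$\rrad$ are graded ideals, so we may replace $\eta$ by its component of
degree $-n$. Then $\eta$ takes values in
$\overline B=B/(B\cap\rrad^\ell)$, and it vanishes whenever one of its
arguments is in $B$. Let $\xi_1,\ldots,\xi_n$ be in $Bx$ and let $b$ be
in $B\cap\rrad$. Evaluating $d\eta=0$ with $b$ inserted in each possible
position gives
\begin{align*}
\eta(b\xi_1,\ldots,\xi_n)&=b\,\eta(\xi_1,\ldots,\xi_n),\\
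\eta(\ldots,\xi_ib,\xi_{i+1},\ldots)&=
\eta(\ldots,\xi_i,b\xi_{i+1},\ldots),\\
\eta(\xi_1,\ldots,\xi_nb)&=\eta(\xi_1,\ldots,\xi_n)\,b.
\end{align*}
So $\eta$ defines a $B$-bimodule map $(Bx)^{\otimes_Bn}\to\overline B$.
Moving $y$ through $x\otimes\cdots\otimes x$ by the relation $yx=-cxy$
gives $y\rho=\rho(-c)^ny$. As $\rho$ is a unit of the commutative ring
$\overline B$, the element $((-c)^n-1)y$ lies in $\rrad^\ell$. By the
description of $\rrad^\ell$ above, this is \eqref{eq:obstruction}.
\end{example}

\begin{example}\label{ex:sharp}
Here we show that Theorem \ref{thm:lifting} is sharp. In $E(\L(m))$ let
$z=X$ if $k$ has characteristic two, and let $z=X^2$ otherwise. Suppose
that $z^N$ is in $\Im\varphi_\ell$. Then \eqref{eq:obstruction} gives
\[(1+a)^N\equiv1\pmod{a^{\ell-1}R};\]
outside characteristic two we use here that $c^N+1$ is a unit. For
$\ell\geq3$ and $m=\ell-1$, this says that $\binom Ni=0$ in $k$ for
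$1\leq i\leq\ell-2$. The converse in part (a) of the main theorem
follows.

Now let $k$ have characteristic $p>0$, let $L\geq4$, and take $m=L-2$,
so that $\rrad^L=0$. If $z^N$ is in $\Im\varphi$, then $(1+a)^N=1$ in
$R$. Hence $N$ is divisible by the least power of $p$ which is at least
$L-2$. Unless $L-2$ is itself a power of $p$, this is exactly the least
exponent provided by Theorem \ref{thm:frobenius}(a).
\end{example}

\begin{example}\label{ex:zero}
Let $k$ have characteristic zero, and consider the algebras
\begin{align*}
\L&=k\langle a,x,y\rangle/
(a^2,\ x^2,\ y^2,\ ax-xa,\ ay-ya,\ xy+yx+axy),\\
\Gamma&=k\langle a,x,y\rangle/
(a^2,\ x^2,\ y^2,\ ax-xa,\ ay-ya,\ xy+yx),
\end{align*}
both of dimension $8$. Thus $\L=\L(2)$ and $\Gamma=\gr\,\L$. By
\eqref{eq:yoneda} they have the same Yoneda algebra
$k[A]\otimes_kk[X,Y]$, with $A$ of degree one. It is a finitely
generated module over the central subalgebra $k[A^2,X^2,Y^2]$, so
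conditions (ii) and (iii) of Theorem \ref{thm:fg} hold for both
algebras.

The algebra $\Gamma$ is Koszul, so $A^2$, $X^2$ and $Y^2$ lift to
$\HH^*(\Gamma)$. The last part of the proof of Theorem \ref{thm:fg} then
shows that $\Gamma$ satisfies (Fg).

For $\L$, on the other hand, $(-c)^n=(-1)^n(1+na)$ differs from $1$ for
every $n\geq1$. By \eqref{eq:obstruction} with $\ell=4$, we have
$\pi(\Im\varphi)=k$. Consequently no positive power of the central
element $X^2$ is in $\Im\varphi$. Moreover $E(\L)$ is not a finitely
generated $\HH^*(\L)$-module, since its quotient $k[X]$ is not finite
dimensional. So $\L$ does not satisfy (Fg), and the assumption of
positive characteristic cannot be removed from Theorem
\ref{thm:frobenius} or Theorem \ref{thm:fg}. Over any field of positive
characteristic, the relations of $\L$ define an algebra which does
satisfy (Fg), by Theorem \ref{thm:fg}.
\end{example}

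\begin{thebibliography}{EHSST}

\bibitem[BG]{BG} B. Briggs and V. G\'elinas, \emph{The
$A_\infty$-centre of the Yoneda algebra and the characteristic action of
Hochschild cohomology on the derived category}, arXiv:1702.00721.

\bibitem[Bu]{Bu} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules
and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem[BGMS]{BGMS} R.-O. Buchweitz, E. L. Green, D. Madsen and
\O. Solberg, \emph{Finite Hochschild cohomology without finite global
dimension}, Math. Res. Lett. 12 (2005), 805--816.

\bibitem[BGSS]{BGSS} R.-O. Buchweitz, E. L. Green, N. Snashall and
\O. Solberg, \emph{Multiplicative structures for Koszul algebras},
Q. J. Math. 59 (2008), 441--454; arXiv:math/0508177.

\bibitem[CE]{CE} H. Cartan and S. Eilenberg, \emph{Homological algebra},
Princeton University Press, 1956.

\bibitem[C]{C} C. Cibils, \emph{Rigidity of truncated quiver algebras},
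Adv. Math. 79 (1990), 18--42.

\bibitem[DGT]{DGT} V. Dotsenko, V. G\'elinas and P. Tamaroff,
\emph{Finite generation for Hochschild cohomology of Gorenstein monomial
algebras}, arXiv:1909.00487.

\bibitem[EHSST]{EHSST} K. Erdmann, M. Holloway, N. Snashall,
\O. Solberg and R. Taillefer, \emph{Support varieties for selfinjective
algebras}, $K$-Theory 33 (2004), 67--87.

\bibitem[ES]{ES} K. Erdmann and \O. Solberg, \emph{Radical cube zero
weakly symmetric algebras and support varieties}, J. Pure Appl. Algebra
215 (2011), 185--200.

\bibitem[GM]{GM} W. M. Goldman and J. J. Millson, \emph{The deformation
theory of representations of fundamental groups of compact K\"ahler
manifolds}, Publ. Math. IH\'ES 67 (1988), 43--96.

\bibitem[GSS]{GSS} E. L. Green, N. Snashall and \O. Solberg, \emph{The
Hochschild cohomology ring modulo nilpotence of a monomial algebra},
J. Algebra Appl. 5 (2006), 153--192.

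\bibitem[HS]{HS} J. Haugland and M. H. Sand\o y, \emph{Higher Koszul
algebras and the (Fg)-condition}, arXiv:2503.14098.

\bibitem[H]{H} E. Herscovich, \emph{Using torsion theory to compute the
algebraic structure of Hochschild (co)homology}, Homology Homotopy Appl.
20 (2018), 117--139.

\bibitem[K]{K} W. F. Keigher, \emph{On the ring of Hurwitz series},
Comm. Algebra 25 (1997), 1845--1859.

\bibitem[L]{L} M. Linckelmann, \emph{On graded centres and block
cohomology}, Proc. Edinb. Math. Soc. 52 (2009), 489--514.

\bibitem[N]{N} C. Negron, \emph{The cup product on Hochschild cohomology
via twisting cochains and applications to Koszul rings}, J. Pure Appl.
Algebra 221 (2017), 1112--1133.

\bibitem[NS]{NS} F. Neumann and M. Szymik, \emph{Spectral sequences for
Hochschild cohomology and graded centers of derived categories},
arXiv:1603.09641.

\bibitem[NWW]{NWW} V. C. Nguyen, X. Wang and S. Witherspoon, \emph{New
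approaches to finite generation of cohomology rings}, arXiv:1911.04552.

\bibitem[Q]{Q} D. Quillen, \emph{The spectrum of an equivariant
cohomology ring I}, Ann. of Math. 94 (1971), 549--572.

\bibitem[R]{R} R. Rouquier, \emph{Dimensions of triangulated
categories}, J. $K$-Theory 1 (2008), 193--256.

\bibitem[Sk]{Sk} \O. Skarts\ae terhagen, \emph{Singular equivalence and
the (Fg) condition}, J. Algebra 452 (2016), 66--93.

\bibitem[SS]{SS} N. Snashall and \O. Solberg, \emph{Support varieties
and Hochschild cohomology rings}, Proc. London Math. Soc. 88 (2004),
705--732.

\end{thebibliography}

\end{document}
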